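# Lusztig's conjectures for affine type $G_2$ from the Plancherel formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guilhot and Parkinson that Lusztig's conjectures **P1**–**P15** hold in type $\tilde G_2$ for all parameters. An integrality property of the Plancherel formula partitions the affine Weyl group. The conjectures then reduce to finding enough projections in certain rings of leading matrices. The proof uses no prior knowledge of the cells and no computer calculation.

## Introduction

Lusztig's conjectures **P1**–**P15** [Lus03, Chapter 14] describe how Kazhdan–Lusztig cells and the $\mathbf a$-function should behave for an arbitrary positive weight function. For Weyl groups and affine Weyl groups with equal parameters they follow from positivity, which fails when the parameters differ. Known cases with unequal parameters include:

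- the quasisplit case and the infinite dihedral group [Lus03];
- finite dihedral groups, type $F_4$, and type $B_n$ with asymptotic parameters (see [Gec11]);
- Coxeter groups with complete graph [Xie21] and hyperbolic groups of rank 3 [GX];
- affine types $\tilde G_2$ [GP19a] and $\tilde C_2$ [GP19b].

This paper gives a new proof of the main result of [GP19a].

**Theorem.** *Conjectures **P1**–**P15** hold for the affine Weyl group of type $\tilde G_2$ with any positive weight function.*

The proof in [GP19a] starts from Guilhot's determination of the cells in seven parameter regimes. It attaches a representation to each cell, and finds the leading matrices using folding tables and machine computation. The Plancherel formula then yields **P1**, and generalised induction of cells yields **P15**.

We begin instead with the Plancherel formula [Par14], a result of harmonic analysis that makes no reference to the Kazhdan–Lusztig basis. Apart from textbook material, the only other input is Geck's theorem on parabolic induction. Two observations replace the computations.

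The first is that the formula splits the squared norm of $C_w$ into nonnegative pieces, whose limits as $q\to\infty$ are integers with sum 1. So each $w$ selects one class of representations, and all degree bounds follow at once. The second concerns the two 6-dimensional series. There the same integrality allows us to divide by polynomials in the spectral parameter, and the Fejér–Riesz theorem then produces the projections we need.

Several ideas are borrowed. Leading matrices are due to Geck (see [Gec11]). The asymptotic Plancherel measure and its link with the $\mathbf a$-function come from [GP19a], and are developed in type $\tilde A_n$ in [CGLP]; in both papers the cells are known beforehand. Decreasing induction on $\mathbf a$-values, the generating elements of Section 1.3, and the deduction of **P15** from a factorisation follow Xie [Xie15, Xie21]. Section 5 condenses a known folding argument (compare [GP19a, Section 6]). The fact about Laurent polynomials in Lemma 6.3 appears in Serre [Ser, §5].

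Section 1 fixes notation, and Section 2 constructs the partition. Section 3 reduces the problem to a count of projections, which is carried out in Sections 4–6. Section 7 deduces the conjectures.

## 1. Kazhdan–Lusztig theory

### 1.1. The Kazhdan–Lusztig basis

Let $W$ be generated by $S=\{s_0,s_1,s_2\}$, where $s_1s_2$, $s_0s_2$, $s_0s_1$ have orders $6,3,2$. The weights are positive integers $L(s_1)=a$ and $L(s_0)=L(s_2)=b$, and we put $r=a/b$. We abbreviate $s_0s_2s_0$ to $020$, and so on, and write $e$ for the identity. Let $w_0$ be the longest element of $W_0=\langle s_1,s_2\rangle$.

Put $\mathsf R=\mathbb Z[q,q^{-1}]$, $q_s=q^{L(s)}$ and $[n]=q^n+q^{-n}$. The Hecke algebra $\mathcal H$ has standard basis $(T_w)$, with $(T_s-q_s)(T_s+q_s^{-1})=0$. Its Kazhdan–Lusztig basis consists of the bar-invariant elements $C_w=T_w+\sum_{y<w}P_{y,w}T_y$ with $P_{y,w}\in q^{-1}\mathbb Z[q^{-1}]$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. The $h_{x,y,z}$ are invariant under $q\mapsto q^{-1}$.

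The *degree* of an element of $\mathcal H$ is the highest power of $q$ in its coefficients, in either basis. The $\mathsf R$-linear anti-involution $T_w^*=T_{w^{-1}}$ satisfies $C_w^*=C_{w^{-1}}$. The trace $\mathrm{Tr}(T_w)=\delta_{w,e}$ satisfies $\mathrm{Tr}(T_xT_y^*)=\delta_{x,y}$.

**Theorem 1.1** (Geck [Gec03, §§3–4]). *Let $I\subseteq S$. If a left ideal of the parabolic subalgebra $\mathcal H_I$ is spanned by Kazhdan–Lusztig basis elements, then so is the left ideal of $\mathcal H$ that it generates.*

### 1.2. Lusztig's conjectures

The preorders $\le_{\mathcal L}$ and $\le_{\mathcal R}$ are generated by the relations $z\le_{\mathcal L}y$ and $z\le_{\mathcal R}x$ for $h_{x,y,z}\ne0$. Together they generate $\le_{\mathcal{LR}}$. The associated equivalence classes are the cells.

Let $\mathbf a(z)=\sup_{x,y}\deg h_{x,y,z}$, and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $q^{\mathbf a(z)}$ in $h_{x,y,z}$. Let $n_zq^{-\Delta(z)}$ be the leading term of $P_{e,z}$, and put $\mathcal D=\{z:\mathbf a(z)=\Delta(z)\}$.

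- **P1.** $\mathbf a(z)\le\Delta(z)$.
- **P2.** If $z\in\mathcal D$ and $\gamma_{x,y,z}\ne0$, then $x=y^{-1}$.
- **P3.** For each $y$ there is a unique $z\in\mathcal D$ with $\gamma_{y^{-1},y,z}\neq0$.
- **P4.** If $z'\le_{\mathcal{LR}}z$, then $\mathbf a(z')\ge\mathbf a(z)$.
- **P5.** If $z\in\mathcal D$ and $\gamma_{y^{-1},y,z}\ne0$, then $\gamma_{y^{-1},y,z}=n_z=\pm1$.
- **P6.** If $z\in\mathcal D$, then $z^2=e$.
- **P7.** $\gamma_{x,y,z}=\gamma_{y,z,x}$.
- **P8.** If $\gamma_{x,y,z}\ne0$, then $x\sim_{\mathcal L}y^{-1}$, $y\sim_{\mathcal L}z^{-1}$ and $z\sim_{\mathcal L}x^{-1}$.
- **P9, P10, P11.** For $\star=\mathcal L,\mathcal R,\mathcal{LR}$ respectively: if $z'\le_\star z$ and $\mathbf a(z')=\mathbf a(z)$, then $z'\sim_\star z$.
- **P12.** For $I\subseteq S$, the $\mathbf a$-function of $W_I$ is the restriction of that of $W$.
- **P13.** Each left cell contains a unique $z\in\mathcal D$, and $\gamma_{y^{-1},y,z}\ne0$ for all $y$ in the cell.
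- **P14.** $z\sim_{\mathcal{LR}}z^{-1}$.
- **P15.** If $\mathbf a(w)=\mathbf a(y)$, then for all $x,x'$ we have $\sum_{y'}h_{w,x',y'}\otimes h_{x,y',y}=\sum_{y'}h_{y',x',y}\otimes h_{x,w,y'}$ in $\mathsf R\otimes_{\mathbb Z}\mathsf R$.

### 1.3. Generating elements

Put $\kappa=[a-b]$. We use the following dihedral formulas [Lus03, Chapter 7]. First,
$$C_{020}=C_0C_2C_0-C_0=C_2C_0C_2-C_2 .$$
Next, if $a>b$ then
$$C_1C_2C_1=C_{121}+\kappa C_1,\qquad C_{12121}=\big((C_1C_2-\kappa)^2-1\big)C_1,\qquad C_2C_{12121}=C_{w_0}.$$
If $a<b$, the same three identities hold with the indices 1 and 2 exchanged.

Let $\mathsf G$ consist of the longest elements $e,0,1,2,01,020,w_0$ of the finite standard parabolic subgroups, together with one *extra element* when $a\ne b$. The extra element is $12121$ if $a>b$, and $21212$ if $a<b$. Each $d\in\mathsf G$ satisfies $C_d^*=C_d$ and
$$C_d^2=\eta_dC_d\qquad(\text{modulo }\mathsf RC_{w_0}\text{ for the extra element}).\tag{1.1}$$
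Here $\eta_d\in\mathsf R$ is bar-invariant with leading coefficient 1. For a longest element, $\deg\eta_d=L(d)$. For the extra element, $\eta_d=(\kappa^2-1)[\max(a,b)]$, which has degree $3a-2b$ if $a>b$ and $3b-2a$ if $a<b$.

By Theorem 1.1, $\mathcal HC_d$ is spanned by Kazhdan–Lusztig basis elements when $d$ is a longest element. The same is true of $\mathcal HC_d+\mathcal HC_{w_0}$ when $d$ is the extra element.

We also need two 1-dimensional representations of $\mathcal H$:
$$\rho_1:\ C_1\mapsto[a],\ \ C_0,C_2\mapsto0,\qquad\qquad\rho_{02}:\ C_1\mapsto0,\ \ C_0,C_2\mapsto[b].$$
We have $\rho_{02}(C_{020})=\eta_{020}$ and, when $a>b$, $\rho_1(C_{12121})=\eta_{12121}$.

## 2. The Plancherel formula and a partition of $W$

### 2.1. The Plancherel formula

Write $W=\Lambda\rtimes W_0$, where $\Lambda$ is the coroot lattice of a root system $G_2$ with simple roots $\alpha_1,\alpha_2$. The positive coroots $\alpha_2^\vee,\ \alpha_1^\vee+\alpha_2^\vee,\ \alpha_1^\vee+2\alpha_2^\vee$ are short, and for these we put $q_\alpha=q^b$. For $\alpha_1^\vee,\ \alpha_1^\vee+3\alpha_2^\vee,\ 2\alpha_1^\vee+3\alpha_2^\vee$ we put $q_\alpha=q^a$. Let $X^\lambda$ ($\lambda\in\Lambda$) be the Bernstein elements, and let $\mathbb T$ be the unit circle.

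Specialise $q$ to a real number greater than 1. There are three series of representations, each induced from a character $\psi$:

- $\pi_0^\zeta$ ($\zeta\in\mathbb T^2$), of dimension 12, from $X^\lambda\mapsto\zeta^\lambda$;
- $\pi_1^\zeta$ ($\zeta\in\mathbb T$), of dimension 6, from $T_1\mapsto-q^{-a}$, $X^{\alpha_1^\vee}\mapsto q^{-2a}$, $X^{\alpha_2^\vee}\mapsto-q^a\zeta$;
- $\pi_2^\zeta$ ($\zeta\in\mathbb T$), of dimension 6, from $T_2\mapsto-q^{-b}$, $X^{\alpha_1^\vee}\mapsto-q^{3b}\zeta$, $X^{\alpha_2^\vee}\mapsto q^{-2b}$.

The discrete series are as follows:

- $\pi_3$ is the sign representation;
- $\pi_4$ and $\pi_5$ have dimension 3;
- $\pi_6$ has dimension 2, and $\pi_6(C_1)=0$;
- $\pi_7$ is $\rho_1$ if $r<3/2$, has dimension 5 if $3/2<r<2$, is $\rho_{02}$ if $r>2$, and is absent if $r\in\{3/2,2\}$.

**Theorem 2.1** ([Par14, Theorem 4.7], in the normalisation of [GP19a, §8.1]). *With $\chi$ denoting characters and $d\zeta$ normalised Haar measure,*
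$$\mathrm{Tr}(h)=\sum_{i=0}^2\int\chi_i^\zeta(h)\,m_i(\zeta)\,d\zeta+\sum_{k=3}^7m_k\chi_k(h).$$
*Putting $c_\alpha=\big(1-q_\alpha^{-2}\psi(X^{-\alpha^\vee})\big)/\big(1-\psi(X^{-\alpha^\vee})\big)$, the densities are*
$$m_0=\frac{q^{-6a-6b}}{12}\prod_{\alpha>0}|c_\alpha|^{-2},\qquad m_i=\frac{q^{-6a-6b}\,q_{s_i}^2(q_{s_i}^2-1)}{2(q_{s_i}^2+1)}\prod_{\alpha>0,\ \alpha\ne\alpha_i}|c_\alpha|^{-2}\quad(i=1,2).$$
*Putting $H(x)=1+x+x^2$ and $M(x,y)=\frac{(1-xy^2)(1-x^2y^3)}{(1+x)(1+y)H(y)H(xy)}$, the masses are $m_3=M(q^{-2a},q^{-2b})$, $m_7=|M(q^{2a},q^{-2b})|$, and*
$$m_4,m_5=\frac{q^{2a}(q^{2a}-1)(q^{2b}-1)}{2(q^{2a}+1)(q^{2b}+1)H(\pm q^{a-b})H(\pm q^{a+b})},\qquad m_6=\frac{q^{2b}(q^{2a}-1)(q^{6a}-1)}{H(q^{2b})H(q^{2a-2b})H(q^{2a+2b})}.$$

We use three standard properties of these representations (see [Opd04, Par14]).

1. They are unitary with respect to $*$.
2. The discrete series are irreducible, and so is $\pi_i^\zeta$ for almost all $\zeta$.
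3. They are defined over $\mathsf R$, with the coordinates of $\zeta^{\pm1}$ adjoined for the three series. Moreover $\chi_0^\zeta$ is $W_0$-invariant in $\zeta$, and $\chi_i^\zeta=\chi_i^{\zeta^{-1}}$ for $i=1,2$.

Group the representations into *classes*: the three series $\Pi_0,\Pi_1,\Pi_2$, the pair $\Pi_4=\{\pi_4,\pi_5\}$, and the singletons $\Pi_k=\{\pi_k\}$ for $k=3,6,7$. When $r=1$ we put $\pi_6$ and $\pi_7$ into $\Pi_4$ instead. We call $r=2$ the *wall* for $\Pi_1$, and $r=3/2$ the *wall* for $\Pi_2$.

All limits below are taken as $q\to\infty$. Reading off leading terms in Theorem 2.1, the Plancherel measure on a class $\Pi$ has the form
$$d\mu=q^{-2\mathbf a_\Pi}\big(1+O(q^{-1})\big)\,d\nu,\tag{2.1}$$
uniformly on $\Pi$. The *level* $\mathbf a_\Pi$ is given in Table 1, and the measure $\nu$ is as follows.

- On $\Pi_0$ it is the Weyl measure $\frac1{12}\prod_{\alpha>0}|1-\zeta^{\alpha^\vee}|^2d\zeta$.
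- On $\Pi_1$ and $\Pi_2$ it is $\frac12|1-\zeta^2|^2d\zeta$ off the wall, and $\frac12|1-\zeta|^2d\zeta$ on the wall.
- On a singleton it has mass 1.
- On $\Pi_4$ its masses are $\frac12,\frac12$ if $r\ne1$, and $\frac16,\frac12,\frac13,\frac13$ if $r=1$.

Put $n_\Pi=\int\dim\pi\,d\nu$. The last column of the table is established in Proposition 2.3.

| Class | Level $\mathbf a_\Pi$ | $n_\Pi$ | Elements of $\mathsf G$ in $W_\Pi$ |
|---|---|---|---|
| $\Pi_0$ | $3a+3b$ | 12 | $w_0$ |
| $\Pi_1$ | $\max(3b,a+b)$ | 6 | $020$ if $r\le2$; $01$ if $r\ge2$ |
| $\Pi_2$ | $\max(3a-2b,a+b)$ | 6 | $12121$ if $r\ge3/2$; $01$ if $r\le3/2$ |
| $\Pi_3$ | $0$ | 1 | $e$ |
| $\Pi_4$ | $\max(a,b)$ | 3 | $1$ if $r\ge1$; $0$ and $2$ if $r\le1$ |
| $\Pi_6$, $r>1$ | $b$ | 2 | $0$ and $2$ |
| $\Pi_6$, $r<1$ | $3b-2a$ | 2 | $21212$ |
| $\Pi_7$, $r<1$ | $a$ | 1 | $1$ |
| $\Pi_7$, $1<r<3/2$ | $3a-2b$ | 1 | $12121$ |
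| $\Pi_7$, $3/2<r<2$ | $a+b$ | 5 | $01$ |
| $\Pi_7$, $r>2$ | $3b$ | 1 | $020$ |

*Table 1. The classes.*

If $\Pi\ne\Pi_4$, then $\nu$ is a probability measure and
$$\text{every coefficient of }\chi_\pi(h),\text{ as a Laurent polynomial in }q,\text{ has integer }\nu\text{-integral.}\tag{2.2}$$
For $\Pi_0$ this is Weyl's integration formula. For $\Pi_1$ and $\Pi_2$, a symmetric Laurent polynomial $\sum f_k\zeta^k$ has integral $f_0-f_2$ off the wall, and $f_0-f_1$ on it. For singletons it is property 3.

### 2.2. The partition

Let $\|\pi(h)\|=\chi_\pi(hh^*)^{1/2}$ be the Hilbert–Schmidt norm. Put $(g,h)_\Pi=\int_\Pi\chi_\pi(gh^*)\,d\mu$, with associated seminorm $\|\cdot\|_\Pi$.

**Proposition 2.2.**

1. *If $\deg h\le0$, then $\|\pi(h)\|=O(q^{\mathbf a_\Pi})$ uniformly on $\Pi$. This improves to $o(q^{\mathbf a_\Pi})$ if and only if $\|h\|_\Pi\to0$.*
2. *There is a partition $W=\bigsqcup_\Pi W_\Pi$ such that $(C_x,C_y)_\Pi$ tends to 1 if $x=y\in W_\Pi$, and to 0 otherwise.*

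*Proof.* Suppose that $\chi_\pi(hh^*)$ is not identically zero on $\Pi$, and let $q^kf(\pi)$ be its leading term. Then $f$ is continuous, nonnegative and nonzero, so $\int f\,d\nu>0$. By (2.1),
$$\|h\|_\Pi^2\sim q^{k-2\mathbf a_\Pi}\int f\,d\nu .$$
Since $\|h\|_\Pi^2\le\mathrm{Tr}(hh^*)=O(1)$, we get $k\le2\mathbf a_\Pi$, and (1) follows.

By (2.2), $\lim\|h\|_\Pi^2$ is an integer for each $\Pi\ne\Pi_4$. For $h=C_w$ the limits over all classes are nonnegative and sum to $\lim\mathrm{Tr}(C_wC_w^*)=1$. Hence exactly one of them is 1, and we put $w$ in the corresponding $W_\Pi$. Now (2) follows from the Cauchy–Schwarz inequality and $\mathrm{Tr}(C_xC_y^*)\to\delta_{x,y}$. ∎

Each $W_\Pi$ is stable under inversion, because $\|h^*\|_\Pi=\|h\|_\Pi$. For $w\in W_\Pi$ we write $\tilde{\mathbf a}(w)=\mathbf a_\Pi$.

**Proposition 2.3.** *Let $d\in\mathsf G\cap W_\Pi$. Then $\mathbf a_\Pi=\deg\eta_d$, and $C_d$ acts as zero on every other class of level at most $\mathbf a_\Pi$. The elements of $\mathsf G$ are distributed as in Table 1.*

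*Proof.* Suppose that $C_d^2=\eta_dC_d$ holds in $\pi$. Then $\pi(C_d)/\eta_d$ is an orthogonal projection. Its rank is continuous in $q$ and $\zeta$, hence constant. So $\|\pi(C_d)\|$ is either zero or of exact order $q^{\deg\eta_d}$.

For the longest elements, the first two claims now follow from Proposition 2.2. In particular $C_{w_0}$ vanishes outside $\Pi_0$, so the extra element $d$ satisfies $C_d^2=\eta_dC_d$ outside $\Pi_0$. It does not lie in $W_{\Pi_0}$, since $\|\pi(C_d)\|=O(q^{L(d)})$ and $L(d)<3a+3b$. The same argument therefore applies to it.

The last column of Table 1 follows by matching degrees with levels, unless two classes share a level. This happens in three cases.

- If $r=3$, the classes are $\Pi_4$ and $\Pi_7=\{\rho_{02}\}$. Here $\rho_{02}$ kills $C_1$ but not $C_{020}$.
- If $r=2/3$, they are $\Pi_2$ and $\Pi_6$. Here $\pi_6$ kills $C_{01}$, while $\pi_6(C_{21212})=(\kappa^2-1)\pi_6(C_2)\ne0$.
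- If $r=5/3$, they are $\Pi_1$ and $\Pi_2$. At $q=1$ and $\zeta=-1$, the representation $\pi_i^\zeta$ factors through $W_0$ and is induced from the sign character of $\langle s_i\rangle$. It therefore contains $\rho_{02}$ for $i=1$, and $\rho_1$ for $i=2$. So $C_{020}$ is nonzero on $\Pi_1$, and $C_{12121}$ is nonzero on $\Pi_2$. ∎

## 3. Leading matrices

Let $\mathcal H_{\ge N}$ be the span of the $C_w$ with $\tilde{\mathbf a}(w)\ge N$, and define $\mathcal H_{>N}$ similarly.

**Theorem 3.1.** *For every $N$, the module $\mathcal H_{\ge N}$ is the two-sided ideal generated by the $C_d$ with $d\in\mathsf G$ and $\tilde{\mathbf a}(d)\ge N$.*

We argue by decreasing induction, the statement being empty for $N>3a+3b$. **Until the end of Section 6 we fix $N$ and assume the theorem for $N+1$.** We work in $\mathcal Q=\mathcal H/\mathcal H_{>N}$, which has basis $\{C_w:\tilde{\mathbf a}(w)\le N\}$. By Proposition 2.3, all representations of level at most $N$ factor through $\mathcal Q$.

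### 3.1. The rings $\mathcal J_\Pi$

**Lemma 3.2.** *If $\tilde{\mathbf a}(z)\le N$, then $\deg h_{x,y,z}\le N$ for all $x,y$. Equality forces $x,y,z\in W_\Pi$ for a single class $\Pi$ of level $N$.*

*Proof.* The form $\sum_{\mathbf a_\Pi\le N}(\cdot,\cdot)_\Pi$ is defined on $\mathcal Q$, and the basis $(C_z)$ is orthonormal for it in the limit. So an element of $\mathcal Q$ of degree $k$ has norm of exact order $q^k$. By Proposition 2.2,
$$\|C_xC_y\|_\Pi\le\sup_{\pi\in\Pi}\|\pi(C_x)\|\cdot\|C_y\|_\Pi=O(q^{\mathbf a_\Pi}).$$
This gives the bound. The coefficient of $q^N$ in $h_{x,y,z}$ is then $\lim q^{-N}\sum_{\mathbf a_\Pi\le N}(C_xC_y,C_z)_\Pi$. By the same estimate, the term of $\Pi$ tends to zero unless $\mathbf a_\Pi=N$ and $x,y,z\in W_\Pi$. ∎

Fix a class $\Pi$ of level $N$. Let $\mathcal J=\mathcal J_\Pi$ be the free abelian group on $\{t_w:w\in W_\Pi\}$, with the inner product $\langle\cdot,\cdot\rangle$ for which this basis is orthonormal. Define $t_w^*=t_{w^{-1}}$ and $C(t_w)=C_w$, and extend both linearly. By Lemma 3.2 we can define a product on $\mathcal J$ by
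$$C(j)C(j')=q^NC(jj')+(\text{terms of lower degree})\quad\text{in }\mathcal Q.$$

Fix $\pi\in\Pi$, and choose an orthonormal basis of $\pi$ for each $q$. The matrices $q^{-N}\pi(C_w)$ are bounded, so they all converge along some sequence $q\to\infty$. Call the limits $\bar\pi(t_w)$. Then $\bar\pi$ is a $*$-homomorphism from $\mathcal J$ to a matrix algebra. Its trace $\theta_\pi(j)$ is the coefficient of $q^N$ in $\chi_\pi(C(j))$. Proposition 2.2 and (2.1) give
$$\langle j,j'\rangle=\int_\Pi\theta_\pi(jj'^*)\,d\nu.\tag{3.1}$$
Thus $j=0$ whenever $\bar\pi(j)=0$ for almost all $\pi$. It follows that $\mathcal J$ is associative, and that
$$\langle jj',j''\rangle=\langle j',j^*j''\rangle=\langle j,j''j'^*\rangle.$$

A *projection* is an element $p\in\mathcal J$ with $p=p^*=p^2$. By (3.1), $\langle p,p\rangle=\int\operatorname{rank}\bar\pi(p)\,d\nu$. The rank equals $\theta_\pi(p)$, so it is constant in $\zeta$. Hence, for $\Pi\ne\Pi_4$, a projection of norm 1 has rank one in every $\bar\pi$.

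### 3.2. Elementary projections

Let $d\in\mathsf G\cap W_\Pi$. By Section 1.3, $\mathcal QC_d$ has a basis of Kazhdan–Lusztig elements $C_w$. By Proposition 2.3 these vanish on all other classes of level at most $N$, so each such $w$ lies in $W_\Pi$. Let $V_d\subseteq\mathcal J$ be the span of the corresponding $t_w$.

By (1.1), $C(v)C_d=\eta_dC(v)$ for $v\in V_d$. Hence $t_d$ is a projection and $V_d=\mathcal Jt_d$. Note that $\pi(C_d)$ and $\bar\pi(t_d)$ have the same rank.

**Lemma 3.3.** *For $v,v'\in V_d$ we have $C(v)C(v')^*=\eta_d\,C(vv'^*)$ in $\mathcal Q$. The elements $C(vv'^*)$ span $\mathcal QC_d\mathcal Q$.*

*Proof.* Write $C(v)=hC_d$ and $C(v')=h'C_d$. Then $C(v)C(v')^*=\eta_d\,hC_dh'^*$. The coefficients of $hC_dh'^*$ are therefore bar-invariant, and by Lemma 3.2 they have degree at most 0. So they are integers, and $hC_dh'^*=C(vv'^*)$. The second claim follows by bilinearity. ∎

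If $d\in\mathsf G\cap W_\Pi$ and $v\in V_d$ satisfies $v^*v=t_d$, then $vv^*$ is a projection. We call such projections *elementary*. An elementary projection has norm 1 by (3.1), so it is of the form $\pm t_z$. Two distinct elementary projections therefore satisfy $\langle pp',pp'\rangle=\langle p,p'\rangle=0$, that is, $pp'=0$.

**Proposition 3.4.** *The ring $\mathcal J_\Pi$ contains at least $n_\Pi$ elementary projections.*

Sections 4–6 prove this proposition. We first show how it completes the induction.

*Proof of Theorem 3.1.* Let $p$ be the sum of $n_\Pi$ distinct elementary projections $v_kv_k^*$, where $v_k\in V_{d_k}$. Then $p$ is a projection, and
$$\int\operatorname{rank}\bar\pi(p)\,d\nu=n_\Pi=\int\dim\pi\,d\nu.$$
So $\bar\pi(p)=1$ for all $\pi\in\Pi$, and $p$ is an identity element of $\mathcal J$. Every $j\in\mathcal J$ thus equals $\sum_kv_k(j^*v_k)^*$. This shows that
$$\mathcal J_\Pi\text{ is spanned by the products }vv'^*\text{ with }v,v'\in V_d,\ d\in\mathsf G\cap W_\Pi.\tag{3.2}$$
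By Lemma 3.3, the $C_w$ with $w\in W_\Pi$ span $\sum_d\mathcal QC_d\mathcal Q$. Summing over the classes of level $N$ gives the theorem for $N$. ∎

## 4. The finite classes

**Singletons.** Let $\Pi=\{\pi\}$, and choose $d\in\mathsf G\cap W_\Pi$. Since $\bar\pi(t_d)$ has rank one, (3.1) gives $t_x^*t_y=\delta_{x,y}t_d$ for all $t_x,t_y\in V_d$. So the $t_xt_x^*$ are distinct elementary projections. There are at least $\dim\pi=n_\Pi$ of them, because the corresponding $\pi(C_x)$ span a nonzero left ideal of $\mathrm{End}(\pi)$.

**The class $\Pi_4$.** We need three elementary projections. If $a=b$, take $t_0,t_1,t_2$.

Suppose that $a>b$. Then $N=a$, and $C_0C_1=0$ in $\mathcal Q$. Consider the Kazhdan–Lusztig elements
$$(g_1,g_2,g_3)=(C_1,\ C_2C_1,\ C_0C_2C_1).$$
Put $Y=C_1C_2C_1=C_{121}+\kappa C_1$. The identity $C_2C_0C_2=C_0C_2C_0-C_0+C_2$ gives $C_1C_2C_0C_2C_1=Y$ in $\mathcal Q$. Therefore
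$$(g_k^*g_l)=\begin{pmatrix}[a]C_1&Y&0\\ Y&[b]Y&Y\\ 0&Y&[b]Y\end{pmatrix}.$$

Suppose that $a<b$. Then $N=b$, and $C_0C_1=C_{020}=0$ in $\mathcal Q$. Take $(g_1,g_2,g_3)=(C_2,\ C_0C_2,\ C_1C_2)$ and $Y=C_2C_1C_2=C_{212}+\kappa C_2$. Then
$$(g_k^*g_l)=\begin{pmatrix}[b]C_2&C_2&Y\\ C_2&[b]C_2&0\\ Y&0&[a]Y\end{pmatrix}.$$

In both cases $g_k^*g_l=\delta_{k,l}\,q^NC_d$ up to terms of lower degree, with $d=s_1$ or $s_2$ respectively. Hence $g_k=C(v_k)$, where $v_k\in V_d$ and $v_k^*v_l=\delta_{k,l}t_d$. The three elementary projections $v_kv_k^*$ are distinct.

## 5. The principal series

We use the alcove model of $\pi=\pi_0^\zeta$ (see [Ram06]). Identify $W$ with the set of alcoves. The representation is a right module spanned by vectors $[w]$ for $w\in W$, where translating $w$ by $\lambda$ multiplies $[w]$ by $\zeta^\lambda$. The vectors $[z]$ with $z\in W_0$ form an orthonormal basis, which we use to define $\bar\pi$.

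Call the step from $w$ to $ws$ *positive* if it crosses a hyperplane $\langle\cdot,\beta\rangle=m$, with $\beta>0$, in the direction of increasing $\beta$. Then
$$[w]T_s=\begin{cases}[ws]&\text{if the step is positive,}\\ [ws]+(q_s-q_s^{-1})[w]&\text{otherwise.}\end{cases}$$
The vector $\xi=\sum_{z\in W_0}q^{-L(z)}[z]$ satisfies $\xi T_s=q_s\xi$ for $s=s_1,s_2$. So the rank one projection $\pi(C_{w_0})/\eta_{w_0}$ has image $\mathbb C\xi$.

Let $\mathsf B$ be the set of alcoves in the box $0<\langle\cdot,\alpha_i\rangle<1$ ($i=1,2$). In type $G_2$ this box is a fundamental domain for $\Lambda$. So the vectors $[y]$ with $y\in\mathsf B$ are twelve orthonormal vectors.

**Lemma 5.1.** *If $y\in\mathsf B$, then $\xi T_y=[y]+O(q^{-1})$.*

*Proof.* Let $y=\sigma_1\cdots\sigma_n$ be a reduced expression, and put $y_k=\sigma_1\cdots\sigma_k$. This gallery stays in the box. So the step from $y_{k-1}$ to $y_k$ is positive, and it crosses a hyperplane whose root $\beta_k>0$ is not simple.

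For $g\in W$ with linear part $z\in W_0$, put $E_k(g)=[gy_k]T_{\sigma_{k+1}}\cdots T_{\sigma_n}$. If $z=e$, all steps are positive and $E_k(g)=[gy]$. We claim that $E_k(g)$ has degree less than $L(z)$ if $z\ne e$. This is clear for $k=n$, and we use decreasing induction on $k$.

If $z\beta_k>0$, then $E_{k-1}(g)=E_k(g)$. Otherwise
$$E_{k-1}(g)=E_k(g)+(q_{\sigma_k}-q_{\sigma_k}^{-1})E_k(g'),$$
where $g'=gy_{k-1}y_k^{-1}$ has linear part $z'=zs_{\beta_k}<z$. In type $\tilde G_2$ parallel reflections are conjugate. So $z'$ is obtained from a reduced word for $z$ by deleting a letter of weight $L(\sigma_k)$, and $L(z')+L(\sigma_k)\le L(z)$. If $z'\ne e$, the claim follows by induction. If $z'=e$, it follows because $z=s_{\beta_k}$ is not simple, so that $L(\sigma_k)<L(z)$.

Finally, $\xi T_y=\sum_{z\in W_0}q^{-L(z)}E_0(z)$. ∎

For $y\in\mathsf B$ the element $C_{w_0y}-C_{w_0}T_y$ has negative degree, since $y$ is minimal in $W_0y$. By Proposition 2.2 and Lemma 5.1, $w_0y\in W_{\Pi_0}$, and $\bar\pi(t_{w_0y})$ is the rank one partial isometry sending $[e]$ to $[y]$. Hence the elements $v_y=t_{w_0y}^*$ lie in $V_{w_0}$ and satisfy $v_y^*v_{y'}=\delta_{y,y'}t_{w_0}$. They give twelve distinct elementary projections.

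## 6. The six-dimensional series

Let $\Pi$ be $\Pi_1$ or $\Pi_2$, and let $d\in\mathsf G\cap W_\Pi$. Put $u=\zeta+\zeta^{-1}\in[-2,2]$. As a function of $\zeta$, the trace $\theta(j)$ lies in $\mathbb Z[u]$. The measure $d\nu$ is $\frac12(4-u^2)\,d\zeta$ off the wall, and $\frac12(2-u)\,d\zeta$ on it.

### 6.1. A division lemma

**Lemma 6.1.** *The map $\theta:t_d\mathcal Jt_d\to\mathbb Z[u]$ is a ring isomorphism.*

*Proof.* Since $\bar\pi(t_d)$ has rank one, $\bar\pi(j)=\theta_\pi(j)\bar\pi(t_d)$ for $j\in t_d\mathcal Jt_d$. So $\theta$ is an injective ring homomorphism, and it remains to find $u$ in its image.

The sum of the $X^\lambda$ over the six short coroots is central in $\mathcal H$. It acts on $\pi_1^\zeta$ by $-[a]u+u^2-2$, and on $\pi_2^\zeta$ by $-[b]u+[2b]$. Thus some central element $Z$ acts on $\Pi$ by $q^ku+O(q^{k-1})$, with $k=a$ or $b$.

The element $ZC_d\in\mathcal QC_d$ has norm $O(q^k)$ for the form used in Lemma 3.2. So it equals $q^kC(j)$ plus terms of lower degree, for some $j\in V_d$. Then $\bar\pi(j)=u\,\bar\pi(t_d)$ for all $\pi$, as required. ∎

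Consequently $V_d$ is a torsion-free right $\mathbb Z[u]$-module, with $\bar\pi(vf)=f\,\bar\pi(v)$ for $f\in\mathbb Z[u]$. It carries the symmetric $\mathbb Z[u]$-bilinear form
$$(v\mid v')=\theta(v^*v')\in\mathbb Z[u].$$
This form is positive semidefinite at each point of $[-2,2]$, and its $\nu$-integral is $\langle v,v'\rangle$. Also $(v\mid v)=1$ if and only if $v^*v=t_d$.

**Lemma 6.2.** *Let $f\in\mathbb Z[u]$ be monic with simple roots, all lying in $[-2,2]$. If $v\in V_d$ satisfies $(v\mid v)=f^2g$ with $g\in\mathbb Z[u]$, then $v=v_1f$ for some $v_1\in V_d$.*

*Proof.* Let $v'\in V_d$. By Cauchy–Schwarz, $(v\mid v')$ vanishes at the roots of $f$, so $(v\mid v')/f\in\mathbb Z[u]$. Hence
$$\phi(v')=\int\frac{(v\mid v')}{f}\,d\nu$$
is an integer. Cauchy–Schwarz also gives $\phi(v')^2\le\langle v',v'\rangle\int g\,d\nu$.

The values of $\phi$ on the orthonormal basis of $V_d$ are thus square-summable integers, so only finitely many are nonzero. Therefore $\phi=\langle v_1,\cdot\rangle$ for some $v_1\in V_d$. Now $\langle v_1f,v'\rangle=\langle v_1,v'f\rangle=\langle v,v'\rangle$ for all $v'$, and so $v=v_1f$. ∎

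### 6.2. Generators

Let $\mathcal B$ be the set of $v\in V_d$ with $(v\mid v)=1$. On the wall we also include those with $(v\mid v)=2+u$. In either case $\langle v,v\rangle=1$.

**Lemma 6.3.** *Each basis element $t_w\in V_d$ has the form $vf$ with $v\in\mathcal B$ and $f\in\mathbb Z[u]$. Up to sign, $\mathcal B$ has at least six elements.*

*Proof.* Let $F=(4-u^2)(t_w\mid t_w)$ off the wall, and $F=(2-u)(t_w\mid t_w)$ on it. This is a Laurent polynomial in $\zeta$ with integer coefficients. It is nonnegative on $\mathbb T$, vanishes at $\zeta=1$, and has constant term $2\langle t_w,t_w\rangle=2$.

By the Fejér–Riesz theorem, $F=|c_0+c_1\zeta+\dots+c_n\zeta^n|^2$ on $\mathbb T$, with $c_0c_n\ne0$. We have $n\ge1$ because $F(1)=0$. The top coefficient $\bar c_0c_n$ of $F$ is a nonzero integer, so
$$2=\sum_k|c_k|^2\ge2|c_0c_n|\ge2.$$
Equality holds throughout, and therefore $F=2-\zeta^n-\zeta^{-n}$.

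This equals $(2-u)f^2$ if $n$ is odd, and $(4-u^2)f^2$ if $n$ is even. In both cases $f\in\mathbb Z[u]$ is monic with simple roots in $(-2,2)$. Off the wall $F(-1)=0$, so $n$ is even. Hence $(t_w\mid t_w)$ is $f^2$, or possibly $(2+u)f^2$ on the wall. Lemma 6.2 now gives the first claim.

For the second, take $\pi\in\Pi$ irreducible. By Lemma 3.3, $\eta_dC(vf)=C(v)C(t_df)$. Here $C(t_df)$ lies in $C_d\mathcal Q\cap\mathcal QC_d$, so it acts in $\pi$ as a multiple of the rank one operator $\pi(C_d)$. Thus $\pi(C(vf))$ is a multiple of $\pi(C(v))$. The operators $\pi(C(v))$ with $v\in\mathcal B$ therefore span $\mathrm{End}(\pi)\pi(C_d)$, which has dimension 6. ∎

### 6.3. Six elementary projections

On the wall we now take $d=01$. We let $d'$ be the other element of $\mathsf G\cap W_\Pi$, so that $d'=020$ for $\Pi_1$ and $d'=12121$ for $\Pi_2$.

**Lemma 6.4.** *For each $v\in\mathcal B$ there is an elementary projection $p$ with $pv=v$.*

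*Proof.* If $(v\mid v)=1$, take $p=vv^*$. So suppose that we are on the wall, and that $(v\mid v)=2+u$.

An irreducible $\pi\in\Pi$ is nonzero on both $C_d$ and $C_{d'}$, so $C_{d'}\mathcal Q\cap\mathcal QC_d\ne0$. This intersection is spanned by Kazhdan–Lusztig elements. Hence some $t_w\in V_d$ satisfies $t_{d'}t_w=t_w$. By Lemma 6.3 and torsion-freeness, there is $v_0\in\mathcal B$ with $t_{d'}v_0=v_0$.

We claim that $(v_0\mid v_0)=2+u$. Otherwise $v_0v_0^*$ is a projection fixed by $t_{d'}$. Both have rank one, so $t_{d'}=v_0v_0^*$, and $C_{d'}\in\mathcal QC_d\mathcal Q$ by Lemma 3.3. Let $\rho=\rho_{02}$ for $\Pi_1$, and $\rho=\rho_1$ for $\Pi_2$. The generators of $\mathcal H_{>N}$ are $C_{w_0},C_{12121}$ in the first case, and $C_{w_0},C_{020}$ in the second. In each case $\rho$ kills these generators and $C_{01}$, but not $C_{d'}$. This contradiction proves the claim.

Now $vv_0^*\in V_{d'}$, and $(vv_0^*\mid vv_0^*)=\theta(v^*v\,v_0^*v_0)=(2+u)^2$. By Lemma 6.2 for $d'$, we have $vv_0^*=v_1(2+u)$ with $v_1\in V_{d'}$ and $(v_1\mid v_1)=1$. The elementary projection $p=v_1v_1^*$ satisfies $pvv_0^*=vv_0^*$. Multiplying on the right by $v_0$ and cancelling $2+u$ gives $pv=v$. ∎

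Suppose that one elementary projection $p$ fixes both $v,v'\in\mathcal B$. As $\bar\pi(p)$ and $\bar\pi(t_d)$ have rank one, $\bar\pi(v)$ and $\bar\pi(v')$ are proportional. So $(v\mid v')^2=(v\mid v)(v'\mid v')$. Since $2+u$ is not a square, we get $(v\mid v)=(v'\mid v')=\pm(v\mid v')$. Integrating gives $\langle v,v'\rangle=\pm1$, and hence $v'=\pm v$.

Lemmas 6.3 and 6.4 therefore provide six distinct elementary projections. This completes the proofs of Proposition 3.4 and Theorem 3.1.

## 7. Proof of Lusztig's conjectures

The results of Section 3 now hold at every level. Let $\mathcal J=\bigoplus_\Pi\mathcal J_\Pi$. Its identity element $\mathbf 1$ is the sum of the elementary projections.

### 7.1. The $\mathbf a$-function, **P4** and **P7**

Lemma 3.2 gives $\mathbf a\le\tilde{\mathbf a}$. Equality holds because $t_z\mathbf 1=t_z$, so that some $h_{z,y,z}$ has degree $\tilde{\mathbf a}(z)$. Thus $\mathbf a=\tilde{\mathbf a}$, and **P4** follows from Theorem 3.1.

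By Lemma 3.2 again, $\gamma_{x,y,z}=\langle t_xt_y,t_z^*\rangle$. This vanishes unless $x,y,z$ lie in one $W_\Pi$. In that case it equals $\int\theta_\pi(t_xt_yt_z)\,d\nu$, which proves **P7**.

### 7.2. The conjectures **P1**, **P2**, **P3**, **P5** and **P6**

Let $z\in W_\Pi$ and $N=\mathbf a_\Pi$, and apply Theorem 2.1 to $P_{e,z}=\mathrm{Tr}(C_z)$. Classes of level less than $N$ kill $C_z$, by Theorem 3.1 and Proposition 2.3. Any other class different from $\Pi$ contributes $o(q^{-N})$, by Proposition 2.2 and (2.1). Hence
$$\lim q^NP_{e,z}=\int_\Pi\theta_\pi(t_z)\,d\nu=\langle t_z,\mathbf 1\rangle.$$
This proves **P1**. It also shows that the elementary projections are exactly the elements $p_z=n_zt_z$ with $z\in\mathcal D$, and that $n_z=\pm1$ for these $z$. Since $p_z^*=p_z$, we obtain **P6**.

Right multiplication by $p_z$ is an orthogonal projection whose matrix in the basis $(t_w)$ has integer entries. Such a matrix is diagonal. So for each $y\in W$ there is a unique $\delta(y)\in\mathcal D$ with $t_yp_{\delta(y)}=t_y$, and $t_yp_z=0$ for all other $z\in\mathcal D$. For $z\in\mathcal D$ we deduce that
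$$\gamma_{x,y,z}=n_z\langle t_y,t_{x^{-1}}p_z\rangle=\begin{cases}n_z&\text{if }x=y^{-1}\text{ and }z=\delta(y),\\0&\text{otherwise.}\end{cases}$$
This gives **P2**, **P3** and **P5**. Moreover $h_{y,\delta(y),y}$ and $h_{y^{-1},y,\delta(y)}$ are nonzero, so
$$y\sim_{\mathcal L}\delta(y).\tag{7.1}$$

### 7.3. The conjecture **P15**

Fix $N$, and let $\mathcal E$ be the free $\mathsf R\otimes_{\mathbb Z}\mathsf R$-module on $\{t_w:\mathbf a(w)=N\}$. Define linear operators on $\mathcal E$ by
$$A_x(t_w)=\sum_{\mathbf a(y)=N}(1\otimes h_{x,w,y})\,t_y,\qquad B_{x'}(t_w)=\sum_{\mathbf a(y)=N}(h_{w,x',y}\otimes1)\,t_y.$$
In view of **P4**, conjecture **P15** says that $A_x$ and $B_{x'}$ commute. By (3.2) it suffices to check this on $vv'^*$ with $v,v'\in V_d$. In $\mathcal QC_d$ write
$$C_xC(v)=\sum_kf_kC(v_k),\qquad C_{x'}^*C(v')=\sum_lg_lC(v_l'),$$
with $f_k,g_l\in\mathsf R$ and $v_k,v_l'\in V_d$. Products in $\mathcal J$ have integer coordinates, so Lemma 3.3 gives
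$$A_x(vv''^*)=\sum_k(1\otimes f_k)\,v_kv''^*,\qquad B_{x'}(v''v'^*)=\sum_l(g_l\otimes1)\,v''v_l'^*$$
for every $v''\in V_d$. Both composites therefore send $vv'^*$ to $\sum_{k,l}(g_l\otimes f_k)\,v_kv_l'^*$. This proves **P15**.

### 7.4. The conjectures **P8**–**P14**

Taking the coefficient of $q^N$ in the first tensor factor shows that $A_x$ commutes with right multiplication by $\mathcal J$. So if $h_{x,w,y}\ne0$ and $\mathbf a(w)=\mathbf a(y)$, then $\delta(w)=\delta(y)$.

Together with **P4** and (7.1), this proves **P9** and shows that the left cells are the fibres of $\delta$. Since $\delta(z)=z$ for $z\in\mathcal D$, we obtain **P13**. Inversion turns **P9** into **P10**. Applying **P4**, **P9** and **P10** along a chain of left and right steps gives **P11**.

If $\gamma_{x,y,z}\ne0$, then $t_xt_y\ne0$, which forces $\delta(x)=\delta(y^{-1})$. With **P7** this gives **P8**. For **P14**, we have $y\sim_{\mathcal L}\delta(y)=\delta(y)^{-1}\sim_{\mathcal R}y^{-1}$.

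Finally, let $y\in W_I$. The structure constants of $\mathcal H_I$ are among those of $\mathcal H$, so the $\mathbf a$-value of $y$ in $W_I$ is at most $\mathbf a(y)$. Since $h_{y^{-1},y,\delta(y)}\ne0$, we have $\delta(y)\in W_I$. As $h_{y,\delta(y),y}$ has degree $\mathbf a(y)$, the two values agree. This is **P12**, and the Theorem is proved. ∎

**Remark.** The proof also shows that $\mathbf a$ equals $\mathbf a_\Pi$ on $W_\Pi$, and that $W_\Pi$ is a union of exactly $n_\Pi$ left cells. The values in Table 1 agree with the description of the cells in [GP19a].
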